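# Quasiconformal Maps and Trace Spaces of Closed Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the action of homeomorphisms of $\mathbb R^n$ on the scale-invariant Besov spaces of closed $k$-forms. These are the trace spaces of the $L^p$-cohomology of real hyperbolic space, and quasiconformal maps are known to act boundedly on them. We prove the converse for all $2\le k\le n-1$ and $n/k<p<n/(k-1)$. The only regularity we assume is the fractional condition through which the pull-back is defined. The proof turns the operator bound into a mean square bound for linking numbers, and this into a bound for the mass of image cycles. In the Hilbert space case we obtain a version of the Nag–Sullivan theorem in every odd dimension and an injective period mapping. Magnetic fields in three dimensions serve as a running example.

## 1. Introduction

### 1.1. Starting point: functions

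The trace space of the Dirichlet integral on the half-plane is $\dot H^{1/2}(\mathbb R)$. A homeomorphism of the line acts boundedly on it if and only if it is quasisymmetric [NS, Thm. 3.1]. Nag and Sullivan based the period mapping of universal Teichmüller space on this fact.

For $n\ge2$ and $p>n$, the Besov spaces $\dot B^{n/p}_{p,p}(\mathbb R^n)$ characterize quasiconformal maps in the same way. We refer to [Vo], [BP], [KYZ] and [KKSS] for this result and its variants.

### 1.2. Trace spaces of closed forms

These function spaces are the first members of a family. For $n/k<p<n/(k-1)$, the $L^p$-cohomology of $\mathbb H^{n+1}$ is concentrated in degree $k$. Boundary traces identify it with
$$
\mathcal T^{k,p}:=\{\omega\in\dot B^{n/p-k}_{p,p}(\mathbb R^n;\Lambda^k)\mid d\omega=0\};
$$
see [P, §6.6] and [BR, Thm. 4.1]. Quasiconformal maps extend to quasi-isometries of $\mathbb H^{n+1}$ [TV], so they act on all of these spaces.

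The converse results known to us pass through degree zero, where one tests with functions equal to $0$ and $1$ on two continua. This includes the theorem of Gol'dshtein and Troyanov on the whole conformal de Rham complex [GT, §6]. A space $\mathcal T^{k,p}$ with $k\ge2$ offers no such test functions.

For $k\geq2$ the pull-back also needs a definition, because it involves $k\times k$ minors of $Df$. Brezis and Nguyen [BN] showed that $k\times k$ Jacobians extend continuously, as distributions, to $W^{1-1/k,k}$, and to no fractional Sobolev space that is not contained in it. We work in this class. It contains all maps that are locally Hölder continuous with exponent greater than $1-1/k$, and hence nowhere differentiable homeomorphisms.

### 1.3. Goals, outline, and main results

Our question is the following.

> *Does a single trace space of forms of higher degree detect quasiconformality?*

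To our knowledge it has not been answered in any degree $2\le k\le n-1$. Theorem 5.3 answers it in all of them:

> *A homeomorphism of $\mathbb R^n$ of class $W^{1-1/k,k}_{\rm loc}$ acts boundedly on $\mathcal T^{k,p}$ if and only if it is quasiconformal.*

For diffeomorphisms this can be seen by rescaling at a point. The difficulty is to obtain a first derivative from the operator bound.

Section 2 fixes the setting and gives a short proof of the known implication. In Section 3 we bound the mass of an image cycle by its squared linking numbers, using that these are integers. Section 4 contains the key estimate, which controls their mean square through Hilbert–Schmidt norms. In Section 5 we fill the image cycles and deduce that $f^{-1}\in W^{1,n}_{\rm loc}$ with bounded distortion. Section 6 treats the Hilbert space case.

Several ingredients have precedents. Integrals of squared linking numbers go back to Pohl [Po], and Freedman and He [FH] relate linking to conformally invariant energies. Schatten class conditions appear in quasiconformal geometry in [CST]. Filling one skeleton after another is a technique from [Gr].

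**3D setting I: Magnetic fields.** For $n=3$ and $k=2$, closed forms are divergence-free fields $\mathbf B$, and $3/2<p<3$. For $p=2$ the squared norm is a multiple of
$$\iint \mathbf B(x)\cdot\mathbf B(y)\,|x-y|^{-2}\,dx\,dy .$$
The pull-back is the Piola transform $(\det Df)\,Df^{-1}\,\mathbf B\circ f$, and the regularity class is $H^{1/2}_{\rm loc}$. ◁

**List of symbols**

| Symbol | Meaning | Section |
|---|---|---|
| $\mathsf P$ | potential operator | 2.1 |
| $f_t$, $F$ | mollifications of $f$ | 2.2 |
| $\Lambda$ | bound for the pull-back | 2.2 |
| $Z_\sigma$ | image of the cycle $\partial\sigma$ | 3.1 |
| $L_\varepsilon$ | linking number | 3.2 |
| $\mathbf M$ | mass of a current | 3.1 |
| $\mathsf T_f$ | pull-back operator on $\mathcal T^{k,p}$ | 2.3 |

## 2. Basic Setting

### 2.1. Spaces

**Assumption A.** *We have $n\ge3$, $2\le k\le n-1$ and $n/k<p<n/(k-1)$.*

This is in force throughout. We put
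$$s:=n/p-k+1\in(0,1),\qquad m:=n-k+1 .$$
Constants implied by $\lesssim$ depend only on $n,k,p$ and on fixed choices of a mollifier and a wavelet basis.

Let $\dot B^{s-1}$ be the space of tempered $k$-forms with finite norm
$$
\|\omega\|:=\Big(\int_0^\infty t^{kp-n}\,\|e^{t^2\Delta}\omega\|_{L^p}^p\,\frac{dt}{t}\Big)^{1/p}.
$$
This is the homogeneous Besov space $\dot B^{s-1}_{p,p}$. Its norm is invariant under pull-back by similarities. Let $\dot B^{s}$ be the space of $(k-1)$-forms with coefficients in $\dot B^s_{p,p}$, realized as a subspace of $L^{n/(k-1)}$. Test forms are dense in $\dot B^s$.

The Fourier multipliers
$$
d:\dot B^s\to\dot B^{s-1},\qquad \mathsf P:=d^*(-\Delta)^{-1}:\dot B^{s-1}\to\dot B^s
$$
are bounded, and $d\mathsf P\omega=\omega$ for closed $\omega$. Hence $d\mathsf P$ projects onto $\mathcal T^{k,p}$, and $dC_c^\infty$ is dense in $\mathcal T^{k,p}$.

### 2.2. Pull-back

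**Assumption B.** *The map $f$ is a homeomorphism of $\mathbb R^n$ and belongs to $W^{1-1/k,k}_{\rm loc}$.*

Let $\eta\ge0$ be a mollifier supported in the unit ball. Put $F(t,x):=f_t(x):=(f*\eta_t)(x)$ and $F(0,\cdot):=f$. We have
$$|\nabla F(t,x)|\lesssim t^{-n-1}\int_{|z|<t}|f(x+z)-f(x)|\,dz .$$
By Jensen's inequality, for every ball $B$,
$$
\int_0^1\!\!\int_B|\nabla F|^k\,dx\,dt\lesssim\int_B\int_{|z|<1}\frac{|f(x+z)-f(x)|^k}{|z|^{n+k-1}}\,dz\,dx<\infty. \tag{2.1}
$$
For $\omega\in dC_c^\infty(\mathbb R^n;\Lambda^{k-1})$ and a test $(n-k)$-form $\phi$, Stokes' theorem gives
$$
\int\phi\wedge f_b^*\omega-\int\phi\wedge f_a^*\omega=\pm\int_{(a,b)\times\mathbb R^n}d\phi\wedge F^*\omega .
$$
By (2.1), the following definition makes sense, as in [BN].

**Definition 2.1.** Under Assumption B, the *pull-back* of $\omega\in dC_c^\infty$ is the distributional limit $f^*\omega:=\lim_{t\to0}f_t^*\omega$.

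It is closed and supported in the compact set $f^{-1}(\operatorname{supp}\omega)$. It agrees with the pointwise pull-back if $f\in W^{1,k}_{\rm loc}$.

**Assumption C.** *Assumption B holds, and $\|f^*\omega\|\le\Lambda\|\omega\|$ for all $\omega\in dC_c^\infty(\mathbb R^n;\Lambda^{k-1})$.*

### 2.3. The action of quasiconformal maps

A homeomorphism $f$ is *quasiconformal* if $f\in W^{1,n}_{\rm loc}$ and $|Df|^n\le K|\det Df|$ almost everywhere. We write $K(f)$ for the least such $K$. These maps form a group [V], and they satisfy Assumption B.

**Proposition 2.2.** *A quasiconformal map $f$ satisfies Assumption C with $\Lambda\lesssim K(f)^{1/p}$. The pull-back extends to an automorphism $\mathsf T_f$ of $\mathcal T^{k,p}$, and $\mathsf T_f\mathsf T_g=\mathsf T_{g\circ f}$.*

*Proof.* Put $p_0=n/(k-1)$ and $p_1=n/k$. The pointwise pull-back has norm at most $K(f)^{j/n}$ on $j$-forms in $L^{n/j}$. It commutes with $d$ on forms $\beta\in L^{p_0}$ with $d\beta\in L^{p_1}$ [GT, §6].

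Since $1<p_1<p_0<\infty$, the operator $\mathsf R:=\mathsf Pd\,f^*$ on $(k-1)$-forms has norm $\lesssim K(f)^{(k-1)/n}$ on $L^{p_0}$ and $\lesssim K(f)^{k/n}$ on $\dot W^{1,p_1}$. We use the real interpolation formula
$$(L^{p_0},\dot W^{1,p_1})_{s,p}=\dot B^s_{p,p},$$
the homogeneous version of [Tr, §2.4.2]. It shows that $\mathsf R$ has norm $\lesssim K(f)^{1/p}$ on $\dot B^s$.

For closed $\omega\in L^{p_1}$ we have $f^*\omega=d\mathsf R\mathsf P\omega$, which gives the bound. These forms are dense in $\mathcal T^{k,p}$ and are preserved by quasiconformal maps. The remaining claims follow from the chain rule. ∎

## 3. Cycles and Linking Numbers

In this section we only need Assumption B. We use the language of currents [F]. Rectifiable and integral currents have integer multiplicities and compact support.

### 3.1. Image cycles

An affine $d$-simplex is parametrized by the standard simplex $\Delta^d$. We identify it with its list of vertices in $(\mathbb R^n)^{d+1}$. For a $(k-1)$-simplex $\tau$, put
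$$
E_b(\tau):=\int_0^b\!\!\int_{\Delta^{k-1}}|\nabla F(t,\tau(u))|^k\,du\,dt .
$$
By (2.1) and Fubini's theorem, $E_b\to0$ in $L^1_{\rm loc}(d\tau)$ as $b\to0$. We call a $k$-simplex *regular* if $E_1$ is finite on all its faces. Almost every $k$-simplex is regular.

Let $P_{a,b}c:=F_\#([a,b]\times c)$ be the prism over a chain $c$. The homotopy formula gives
$$
\partial P_{a,b}\partial\sigma=f_{b\#}\partial\sigma-f_{a\#}\partial\sigma. \tag{3.1}
$$
The mass of $P_{a,b}\partial\sigma$ is at most a locally bounded multiple of $\sum_\tau E_b(\tau)$, where $\tau$ runs over the faces of $\sigma$. For regular $\sigma$, these prisms therefore converge in mass, as $a\to0$, to a rectifiable current $P_{0,b}\partial\sigma$.

**Definition 3.1.** For regular $\sigma$, the *image cycle* is
$$
Z_\sigma:=\lim_{t\to0}f_{t\#}\partial\sigma=\partial\big(f_{b\#}\sigma-P_{0,b}\partial\sigma\big). \tag{3.2}
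$$
We set $\mathbf M(Z_\sigma):=\infty$ if $\sigma$ is not regular.

The cycle $Z_\sigma$ is supported in $f(\partial\sigma)$. If its mass is finite, then $Z_\sigma$ and the current in parentheses are integral currents, by boundary rectifiability [F, 4.2.16].

**Lemma 3.2.** *Let $\beta$ be a test $(k-1)$-form, and let $\alpha\in L^1_{\rm loc}$ satisfy $d\alpha=f^*d\beta$. Then $Z_\sigma(\beta)=\int_{\partial\sigma}\alpha$ for almost every $\sigma$.*

*Proof.* Both sides are locally integrable in $\sigma$. By (3.1), $\int_\sigma f_t^*d\beta\to Z_\sigma(\beta)$ in $L^1_{\rm loc}(d\sigma)$.

Let $\chi$ be a test function of $\sigma$. Integrating first over translations of $\sigma$, we find a test form $\phi$ with $\int\chi(\sigma)\int_\sigma\omega\,d\sigma=\int\phi\wedge\omega$ for all smooth $\omega$. Hence
$$\int\chi(\sigma) Z_\sigma(\beta)\,d\sigma=\int\phi\wedge f^*d\beta=\int\phi\wedge d\alpha .$$
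Mollifying $\alpha$ shows that the right side equals $\int\chi(\sigma)\int_{\partial\sigma}\alpha\,d\sigma$. ∎

### 3.2. Mass from linking numbers

For an affine $d$-chain $c$ and $g\in C_c^\infty(\mathbb R^n)$, let $g\star c$ be the test $(n-d)$-form defined by
$$
\int\phi\wedge(g\star c)=\int g(y)\Big(\int_{y+c}\phi\Big)dy\qquad\text{for all smooth $d$-forms }\phi .
$$
Then $d(g\star c)=\pm g\star\partial c$. For a simplex $c$ we have $\|g\star c\|_\infty\lesssim\mathbf M(c)\|g\|_\infty$.

Let $\mathcal A:=[-1,1]^{n\times m}$ and $\varepsilon=2^{-\nu}$, $\nu\in\mathbb N$. For $A\in\mathcal A$, let $c_A:=\varepsilon A\Delta^m$. This $m$-simplex lies in the closed ball of radius $\sqrt n\,\varepsilon$ about the origin.

**Lemma 3.3.** *There is a locally integrable, integer-valued function $L_\varepsilon(\sigma,y,A)$ such that, for almost all $(\sigma,A)$,*
$$
\int L_\varepsilon(\sigma,y,A)\,g(y)\,dy=Z_\sigma(g\star c_A)\qquad\forall g\in C_c^\infty(\mathbb R^n). \tag{3.3}
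$$
*It vanishes where $\operatorname{dist}(y,f(\partial\sigma))>\sqrt n\,\varepsilon$. For almost every $\sigma$,*
$$
\mathbf M(Z_\sigma)\lesssim\liminf_{\varepsilon\to0}\ \varepsilon^{-m}\iint L_\varepsilon(\sigma,y,A)^2\,dy\,dA. \tag{3.4}
$$

*Proof.* Let $L^t$ be the signed number of intersections of $f_t\circ\sigma$ with $y+\partial c_A$. Apply the area formula to the difference of their parametrizations. With a suitable sign convention, it gives
$$
\int L^t g\,dy=\int_\sigma f_t^*d(g\star c_A)=(f_{t\#}\partial\sigma)(g\star c_A).
$$
By (3.1) and the bound for $g\star\partial c_A$,
$$\int|L^b-L^a|\,dy\lesssim\varepsilon^{m-1}\mathbf M(P_{a,b}\partial\sigma).$$
Thus $L^t$ converges in $L^1_{\rm loc}$ of all variables. Its limit $L_\varepsilon$ is integer-valued and satisfies (3.3). The claim about its support follows from (3.3).

Define the constant $(k-1)$-form $\iota_A$ by $\phi\wedge\iota_A=\phi(Ae_1,\dots,Ae_m)\,dy$. As $\varepsilon\to0$,
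$$\varepsilon^{-m}\,g\star c_A\to g\,\iota_A/m!$$
in $C_c^\infty$, uniformly in $A$. The components of $\iota_A$ are the maximal minors of $A$, which are linearly independent in $L^2(\mathcal A)$. So there are polynomials $q_I$ with $dy_I=\int_{\mathcal A}q_I(A)\,\iota_A\,dA/m!$.

Given a test form $\beta=\sum_I\beta_I\,dy_I$, put $g(y,A)=\sum_I\beta_I(y)q_I(A)$. Then (3.3) yields
$$
Z_\sigma(\beta)=\lim_{\varepsilon\to0}\varepsilon^{-m}\iint L_\varepsilon\,g\,dy\,dA .
$$
We have $|g|\lesssim\|\beta\|_\infty$. Since $L_\varepsilon$ is an integer, $|L_\varepsilon|\le L_\varepsilon^2$. This proves (3.4). ∎

**3D setting II: Linking with small triangles.** For a diffeomorphism $f$, the number $L_\varepsilon$ is the Gauss linking number of the loop $f(\partial\sigma)$ with the boundary of a small triangle. The mass of $Z_\sigma$ is the length of that loop. ◁

## 4. The Mean Square Estimate

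### 4.1. Wavelets and random simplices

We fix a compactly supported orthonormal wavelet basis of $L^2(\mathbb R^n)$ of class $C^n$ with $n$ vanishing moments. A *$d$-form wavelet of level $i\in\mathbb Z$* is a form
$$e=2^{id}\,w(2^ix-z)\,dx_I,$$
where $w$ is one of the finitely many generators and $z\in\mathbb Z^n$. We need two standard facts [M, Chs. 3 and 6].

- Expansion in $(k-1)$-form wavelets identifies $\dot B^s$ with $\ell^p$. Expansion in $k$-form wavelets identifies $\dot B^{s-1}$ with $\ell^p$.
- A combination $u$ of wavelets of level $i$ satisfies $\int|\xi|^{-d}|\hat u|^2\,d\xi\lesssim2^{-id}\|u\|_{L^2}^2$ for $0<d<n$.

**Lemma 4.1.** *Let $1\le d\le n-1$, and let $u=\sum c_\lambda e_\lambda$ be a finite combination of $d$-form wavelets of level $i$. Then*
$$
\int_{[-2,2]^{n\times d}}\int_{\mathbb R^n}\Big|\int_{x+E\Delta^d}u\Big|^2dx\,dE\lesssim2^{-i(n-d)}\|c\|_{\ell^2}^2 .
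$$

*Proof.* By Plancherel's theorem, the integral over $x$ is
$$\lesssim\int|\hat u(\xi)|^2\,|\widehat{1_{\Delta^d}}(E^{\top}\xi)|^2\,d\xi .$$
The image of the measure $dE$ under $E\mapsto E^\top\xi$ has density $\lesssim|\xi|^{-d}$ on $\mathbb R^d$. Moreover, $\widehat{1_{\Delta^d}}\in L^2(\mathbb R^d)$. So the whole integral is
$$\lesssim\int|\xi|^{-d}|\hat u|^2\,d\xi\lesssim2^{-id}\|u\|_{L^2}^2=2^{-id}\,2^{i(2d-n)}\|c\|_{\ell^2}^2 .\qquad∎$$

### 4.2. Blocks of an operator on $\ell^p$

**Lemma 4.2.** *Put $\theta:=m/n$. There is $\gamma=\gamma(n,k,p)>0$ with the following property. If $S$ is a bounded matrix on $\ell^p$ and $S'$ is a block with at most $N$ rows and at most $M$ columns, then*
$$
\|S'\|_{\rm HS}^2\le\|S\|^2\,N^\theta M^{1-\theta}\min(N/M,M/N)^\gamma .
$$

*Proof.* Normalize $\|S\|=1$, and first let $p\ge2$. Each row has norm at most $1$ in $\ell^{p'}$, hence in $\ell^2$. Thus $\|S'\|^2_{\rm HS}\le N$. For a vector $\zeta$ of independent random signs,
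$$
\|S'\|_{\rm HS}^2=\mathbb E\|S'\zeta\|_{\ell^2}^2\le N^{1-2/p}\,\mathbb E\|S'\zeta\|_{\ell^p}^2\le N^{1-2/p}M^{2/p}.
$$
For $p\le2$ we apply both bounds to the transpose. In either case, $\|S'\|_{\rm HS}^2\le N^{\vartheta}M^{1-\vartheta}$ for $\vartheta=\theta_0$ and $\vartheta=\theta_1$, where
$$
(\theta_0,\theta_1)=(1-2/p,\;1)\ \text{ if }p\ge2,\qquad(\theta_0,\theta_1)=(0,\;2-2/p)\ \text{ if }p\le2 .
$$
Assumption A gives $0<k-1<2n/p<2k\le n+k-1$. Therefore $\theta_0<\theta<\theta_1$, and we take $\gamma=\min(\theta-\theta_0,\theta_1-\theta)$. ∎

### 4.3. Mass of image cycles

**Theorem 4.3.** *Under Assumption C, every closed ball $B$ satisfies*
$$
\frac1{|B|^{k+1}}\int_{B^{k+1}}\mathbf M(Z_\sigma)\,d\sigma\lesssim\Lambda^2\,|f(B)|^{(k-1)/n}.
$$

*Proof.* Precomposing $f$ with a similarity, we may assume that $B$ is the unit ball. Put $V:=f(B)$, and let $W$ be the open $2\sqrt n\,\varepsilon$-neighbourhood of $V$. Set
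$$
H_1:=L^2(B^{k+1}),\qquad H_2:=L^2(W\times\mathcal A,\ \varepsilon^{-n}dy\,dA).
$$
By Lemma 3.3 and Fatou's lemma, it suffices to prove
$$
\limsup_{\varepsilon\to0}\ \varepsilon^{k-1}\|L_\varepsilon\|^2_{H_1\otimes H_2}\lesssim\Lambda^2|V|^{(k-1)/n}. \tag{4.1}
$$
We proceed in four steps.

**1) Expansion.** Extend $f^*$ to $\mathcal T^{k,p}$ by continuity, and put
$$\mathsf S:=\mathsf P f^*d\mathsf P:\dot B^{s-1}\to\dot B^s .$$
Its wavelet matrix $(S_{\lambda\mu})$ has norm $\lesssim\Lambda$ on $\ell^p$. For test forms $\beta$ we have $d\mathsf Sd\beta=f^*d\beta$.

Let $e_\lambda$ denote the $(k-1)$-form wavelets. Let $e'_\mu$ be the $(n-k)$-form wavelets, indexed and signed so that $\int e'_\mu\wedge\omega$ is the $\mu$-th coefficient of a $k$-form $\omega$. Put
$$
a_\lambda(\sigma):=\int_{\partial\sigma}e_\lambda,\qquad b_\mu(y,A):=\int_{y+\partial c_A}e'_\mu .
$$
Take test functions $\chi$ and $g$ on the interiors of $B^{k+1}$ and $W\times\mathcal A$. Define
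$$\beta:=\varepsilon^{-n}\int_{\mathcal A} g(\cdot,A)\star c_A\,dA .$$
The coefficients of $d\beta$ are $\pm(b_\mu,g)_{H_2}$, with a common sign. By (3.3) and Lemma 3.2,
$$
(L_\varepsilon,\chi\otimes g)=\int\chi(\sigma)\int_{\partial\sigma}\mathsf Sd\beta\;d\sigma=\pm\sum_{\lambda,\mu}S_{\lambda\mu}\,(a_\lambda,\chi)_{H_1}(b_\mu,g)_{H_2}.
$$
The sequence $(a_\lambda,\chi)$ lies in $\ell^{p'}$, because it represents a bounded functional on $\dot B^s$. The sequence $(b_\mu,g)$ lies in $\ell^p$. So the double series is the limit of its rectangular partial sums.

Let $I_i$ be the set of $\lambda$ of level $i$ with $a_\lambda\ne0$ in $H_1$. Let $J_j$ be the set of $\mu$ of level $j$ with $b_\mu\neq0$ in $H_2$. These sets are finite, and we obtain
$$
\|L_\varepsilon\|_{H_1\otimes H_2}\le\sum_{i,j}\|X_i\|\,\|Y_j\|\,\|S_{I_i\times J_j}\|_{\rm HS}. \tag{4.2}
$$
Here $X_ic:=\sum_{I_i}c_\lambda a_\lambda$ and $Y_jc:=\sum_{J_j}c_\mu b_\mu$ act from $\ell^2$ to $H_1$ and $H_2$.

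**2) Summation over $i$.** For $i\ge0$ we have $\#I_i\lesssim2^{in}$. Lemma 4.1, applied to each face of $\sigma$, gives $\|X_i\|^2\lesssim2^{-im}=(2^{in})^{-\theta}$.

For $i<0$ we have $\#I_i\lesssim1$. Stokes' theorem gives $|a_\lambda|\lesssim2^{ik}$, so $\|X_i\|\lesssim2^{ik}$.

Let $M_j\ge\max(1,\#J_j)$. Lemma 4.2 and summation of geometric series yield
$$
\sum_i\|X_i\|\,\|S_{I_i\times J_j}\|_{\rm HS}\lesssim\Lambda\,M_j^{(k-1)/(2n)}. \tag{4.3}
$$

**3) Bounds for $Y_j$.** Put $t:=2^j\varepsilon$. If $t\geq1$, we rescale by $\varepsilon$ and apply Lemma 4.1 with $d=n-k$ to each face of $c_A$. This gives
$$\|Y_j\|^2\lesssim t^{-k}.$$
If $t<1$, Stokes' theorem gives $|b_\mu|\lesssim t^m$. The functions $b_\mu$ of level $j$ are supported over balls of radius $\lesssim2^{-j}$ with bounded overlap. Hence
$$\|Y_j\|^2\lesssim\varepsilon^{-n}\min(2^{-jn},|W|)\,t^{2m}.$$

**4) Summation over $j$.** The set $V$ is compact and has positive measure, so all its sufficiently small neighbourhoods have measure at most $2|V|$. Hence there is $\delta>0$ such that we can take $M_j\lesssim2^{jn}|V|$ whenever $\varepsilon\le\delta$ and $2^{-j}\le\delta$. For these $j$, since $k-1=n-m$,
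$$
\varepsilon^{k-1}\|Y_j\|^2M_j^{(k-1)/n}\lesssim|V|^{(k-1)/n}\min(t^{-1},t^{m}).
$$
The sum over $j$ of the square roots is $\lesssim|V|^{(k-1)/(2n)}$.

For $2^{-j}>\delta$, we can take $M_j$ bounded by a constant depending on $V$ and $\delta$. Then
$$
\varepsilon^{k-1}\|Y_j\|^2M_j^{(k-1)/n}\le C(V,\delta)\,\varepsilon^m\,2^{2jm}.
$$
The sum of the square roots over these $j$ tends to zero with $\varepsilon$. Together with (4.2) and (4.3), this proves (4.1). ∎

**3D setting III: Length and volume.** For a diffeomorphism, the theorem bounds the mean length of the image of a random triangular loop in $B$ by a constant times $\Lambda^2|f(B)|^{1/3}$. Only the volume of $f(B)$ enters, not its diameter. ◁

## 5. Characterization of Quasiconformal Maps

We now take Assumption C for granted and write $h:=f^{-1}$.

### 5.1. Filling the image cycles

We use the isoperimetric inequality [F, 4.2.10]: for $1\le d\le n-1$, an integral $d$-cycle $Z$ bounds an integral current of mass $\lesssim\mathbf M(Z)^{(d+1)/d}$. After nearest point projection, this filling lies in any given compact convex set containing the support of $Z$.

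Let $U$ be a bounded open set, and let $Q$ be a closed cube containing $h(\overline U)$ in its interior. Divide $Q$ into cubes of side $r\le 1$ and take the standard triangulation of this grid. For a simplex $\Delta$ of the triangulation, let $\Delta^*$ be its closed $(\sqrt n+2)r$-neighbourhood, and put
$$
K_\Delta:=\operatorname{conv}f(\Delta^*),\qquad\rho_\Delta:=\Lambda^{2/(k-1)}|f(\Delta^*)|^{1/n}.
$$
Both increase when we pass from a face to a simplex containing it. The sets $\Delta^*$ have bounded overlap, and $\max_\Delta\operatorname{diam}K_\Delta\to0$ as $r\to0$.

**Lemma 5.1.** *For small $r$, one can assign to each oriented simplex $\Delta$ of dimension $d\ge k$ an integral $d$-current $\varphi(\Delta)$ supported in $K_\Delta$ such that*

1. $\mathbf M(\varphi(\Delta))\lesssim\rho_\Delta^d$;
2. $\partial\varphi(\Delta)=\varphi(\partial\Delta)$ *if $d>k$;*
3. *the densities $u_\Delta$ of the currents $\varphi(\Delta)$, taken over the positively oriented $n$-simplices, satisfy $\sum u_\Delta=\deg f\in\{\pm1\}$ almost everywhere on $U$.*

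*Proof.* **1) Choice of vertices.** For each vertex $v$, choose $x_v\in B(v,r)$ uniformly and independently. Let $\sigma_\Delta$ be the affine simplex spanned by the points $x_v$, $v\in\Delta$.

If $\dim\Delta=k$, the balls $B(v,r)$ with $v\in\Delta$ lie in a ball of radius $(\sqrt n+1)r$ contained in $\Delta^*$. Theorem 4.3 therefore gives
$$\mathbb E\,\mathbf M(Z_{\sigma_\Delta})\lesssim\rho_\Delta^{k-1}.$$

Each vertex belongs to at most $N=N(n)$ simplices. We fix the points $x_v$ one at a time. By Markov's inequality, $x_v$ can be chosen so that none of the conditional expectations of these masses grows by more than a factor $2N$. Each is affected at most $k+1$ times. At the end,
$$\mathbf M(Z_{\sigma_\Delta})\lesssim\rho_\Delta^{k-1}\qquad\text{for all $k$-simplices }\Delta .$$
In particular, all these $\sigma_\Delta$ are regular and their image cycles are integral.

**2) Filling.** For $d=k$, let $\varphi(\Delta)$ be an isoperimetric filling of $Z_{\sigma_\Delta}$ in $K_\Delta$. For $d>k$, let it be an isoperimetric filling of $\varphi(\partial\Delta)$ in $K_\Delta$. The latter is a cycle because $\partial\partial=0$; for $d=k+1$ we use the first formula in (3.2). Properties 1 and 2 follow by induction.

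**3) Degree.** Define
$$
\psi(\Delta):=f_{r\#}\sigma_\Delta-P_{0,r}\partial\sigma_\Delta\quad(d=k),\qquad\psi(\Delta):=f_{r\#}\sigma_\Delta\quad(d>k).
$$
These are integral currents. They lie in $K_\Delta$, because mollification takes convex combinations. They satisfy $\partial\psi(\Delta)=\partial\varphi(\Delta)$ for $d=k$ and $\partial\psi(\Delta)=\psi(\partial\Delta)$ for $d>k$.

Put $D:=0$ on $(k-1)$-simplices. For $k\le d<n$, we choose inductively integral currents $D(\Delta)$ in $K_\Delta$ with
$$
\partial D(\Delta)=\varphi(\Delta)-\psi(\Delta)-D(\partial\Delta).
$$
This is possible because the right side is a cycle in the convex set $K_\Delta$. For $d=n$ the right side is a compactly supported $n$-cycle, so it vanishes. Summing over the $n$-simplices gives
$$
\sum\varphi(\Delta)=f_{r\#}\sum\sigma_\Delta+D(\partial Q).
$$
For small $r$, the sets $K_\Delta$ with $\Delta\subset\partial Q$ miss $U$. Thus $D(\partial Q)$ vanishes on $U$.

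The density of the first term is the degree of $f_r\circ\pi$ on $Q$, where $\pi$ is the piecewise affine map with $\pi(v)=x_v$. On each boundary simplex, the straight homotopy from $f_r\circ\pi$ to $f$ stays in $K_\Delta$. So this degree equals $\deg f$ on $U$. ∎

### 5.2. Regularity of the inverse

**Lemma 5.2.** *The map $h$ belongs to $BV_{\rm loc}$, and every bounded open set $U$ satisfies*
$$
|Dh|(U)\le\Gamma\,|U|^{(n-1)/n}\,|h(U)|^{1/n},\qquad\Gamma\lesssim\Lambda^{2(n-1)/(k-1)} .
$$

*Proof.* Choose a vertex $v_\Delta$ of each $n$-simplex, and put
$$h_r:=(\deg f)\sum_\Delta v_\Delta u_\Delta .$$
On $U$ we have $h_r-h=(\deg f)\sum(v_\Delta-h)u_\Delta$. Since $h$ is continuous, $\max_\Delta\sup_{K_\Delta}|v_\Delta-h|\to0$. By bounded overlap, $\sum\|u_\Delta\|_{L^1}\lesssim\sum\rho_\Delta^n$ stays bounded. Hence $h_r\to h$ in $L^1(U)$.

Each interior $(n-1)$-simplex $\tau$ occurs with opposite signs in the boundaries of two $n$-simplices, whose chosen vertices are at distance $\lesssim r$. For an open set $U'\Subset U$ and small $r$, Lemma 5.1 thus gives
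$$
|Dh_r|(U')\lesssim r\sum_{\tau:\,K_\tau\cap U'\neq\emptyset}\rho_\tau^{\,n-1}.
$$
For small $r$, all $\tau$ in this sum satisfy $f(\tau^*)\subset U$. Their number is therefore $\lesssim r^{-n}|h(U)|$, and $\sum|f(\tau^*)|\lesssim|U|$. Hölder's inequality gives the asserted bound for $|Dh_r|(U')$.

We let $r\to0$, use lower semicontinuity of the variation, and exhaust $U$. ∎

> **Theorem 5.3.** *Let $n\ge3$, $2\le k\le n-1$ and $n/k<p<n/(k-1)$. For a homeomorphism $f$ of $\mathbb R^n$ of class $W^{1-1/k,k}_{\rm loc}$, the following are equivalent:*
>
> 1. *the pull-back $f^*$ extends to a bounded operator on $\mathcal T^{k,p}$;*
> 2. *the map $f$ is quasiconformal.*
>
> *In this case the operator is an automorphism, and its norm $\Lambda$ satisfies*
> $$\Lambda\lesssim K(f)^{1/p},\qquad K(f^{-1})\lesssim\Lambda^{2n(n-1)/(k-1)} .$$

*Proof.* By Proposition 2.2, it remains to show that 1 implies 2, with the last estimate.

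Apply Lemma 5.2 to shrinking neighbourhoods of a compact null set. This shows that $|Dh|$ is absolutely continuous with respect to Lebesgue measure. Next apply it to small balls. Lebesgue differentiation gives
$$|Dh|\le\Gamma J^{1/n}\qquad\text{almost everywhere},$$
where $J\in L^1_{\rm loc}$ is the density of the absolutely continuous part of the measure $E\mapsto|h(E)|$. Hence $h\in W^{1,n}_{\rm loc}$.

A homeomorphism of this class is differentiable almost everywhere [HK, Ch. 2]. At points of differentiability, the volume derivative $J$ equals $|\det Dh|$ [V, §24]. Thus $|Dh|^n\lesssim\Gamma^n|\det Dh|$, and both $h$ and $f$ are quasiconformal. ∎

**Corollary 5.4.** *A homeomorphism satisfying Assumption C for one pair $(k,p)$ acts by automorphisms on $\mathcal T^{k',p'}$ for every pair $(k',p')$ satisfying Assumption A.*

*Proof.* Combine Theorem 5.3 with Proposition 2.2. ∎

## 6. The Hilbert Space Case

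Let $n=2k-1\geq3$ and $p=2$. Then $\|\omega\|^2$ is a constant multiple of $\int|\xi|^{-1}|\hat\omega|^2\,d\xi$, and Theorem 5.3 is the analogue of [NS, Thm. 3.1].

As on the line, we assign to a quasiconformal map its *period*: the pulled-back inner product, represented by $\mathsf T_f^*\mathsf T_f$. In dimension one, $\mathsf T_f^*\mathsf T_f-\mathrm{Id}$ is Hilbert–Schmidt on the whole Weil–Petersson class [TT]. Higher dimensions are rigid.

For an invertible matrix $A$ with singular values $s_1\ge\dots\ge s_n$, put
$$
\kappa(A):=\frac{s_1\cdots s_{k-1}}{s_{k+1}\cdots s_n}\ \ge\ \frac{s_1}{s_n}.
$$

> **Theorem 6.1.** *For quasiconformal $f$, the essential norm of $\mathsf T_f$ satisfies*
> $$\|\mathsf T_f\|_{\rm ess}^2\ge\operatorname*{ess\,sup}\kappa(Df).$$
> *The operator $\mathsf T_f^*\mathsf T_f-\mathrm{Id}$ is compact if and only if $f$ is a similarity. Two quasiconformal maps $f,g$ have the same period if and only if $g^{-1}\circ f$ is a similarity.*

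*Proof.* Almost every $x_0$ is an $L^n$-Lebesgue point of $Df$ at which $f$ is differentiable with invertible derivative $A$ [V]. The maps
$$f^{\varrho}(x):=\big(f(x_0+\varrho x)-f(x_0)\big)/\varrho$$
converge to $A$, locally uniformly and in $W^{1,n}_{\rm loc}$, as $\varrho\to0$.

Given $\omega\in dC_c^\infty$, let $\omega_\varrho$ be its pull-back by $y\mapsto(y-f(x_0))/\varrho$. Then $\|\omega_\varrho\|=\|\omega\|$ and $\omega_\varrho\rightharpoonup0$. Also $(f^\varrho)^*\omega\to A^*\omega$ as distributions. Hence
$$
\|A^*\omega\|\le\liminf\|(f^\varrho)^*\omega\|=\liminf\|\mathsf T_f\omega_\varrho\|\le\|\mathsf T_f\|_{\rm ess}\|\omega\|.
$$

After orthogonal changes of variables, $A=\operatorname{diag}(s_1,\dots,s_n)$. Up to the constant in the norm,
$$
\|A^*\omega\|^2=\int\frac{|(\Lambda^kA)\,\hat\omega(\xi)|^2}{\det A\;|A\xi|}\,d\xi .
$$
Take $\omega=d(u\,dy_1\wedge\dots\wedge dy_{k-1})$ with $\hat u$ concentrating at $\pm e_k$. Then $\|A^*\omega\|^2/\|\omega\|^2$ tends to
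$$\frac{(s_1\cdots s_k)^2}{s_k\det A}=\kappa(A).$$
This proves the inequality.

If $\mathsf T_f^*\mathsf T_f-\mathrm{Id}$ is compact, then $\|\mathsf T_f\|_{\rm ess}=1$, so $K(f)=1$. By Liouville's theorem for $1$-quasiconformal maps [Ge], $f$ is a Möbius map of $\mathbb R^n$ onto itself, that is, a similarity. Conversely, similarities act isometrically.

Finally, $f$ and $g$ have the same period exactly when $\mathsf T_f\mathsf T_g^{-1}=\mathsf T_{g^{-1}\circ f}$ is an isometry. ∎

**3D setting IV: Linear dilatation.** For $n=3$, the number $\kappa(Df)=s_1/s_3$ is the linear dilatation. A homeomorphism in $H^{1/2}_{\rm loc}$ that increases the squared norm of setting I by at most a factor $\Lambda^2$ is therefore quasiconformal. Its linear dilatation is at most $\Lambda^2$ almost everywhere. ◁

## 7. Conclusion

Each of the trace spaces $\mathcal T^{k,p}$ with $2\le k\le n-1$ singles out the quasiconformal maps, just as the critical Besov spaces of functions do. Capacities of continua are replaced by two properties of linking numbers: the operator norm controls their mean square, and they are integers.

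The condition $f\in W^{1-1/k,k}_{\rm loc}$ served to define the pull-back and the image cycles. We make no claim about other notions of pull-back for homeomorphisms outside this class, or about the degree $k=n$. We also do not claim that the exponents in Theorem 5.3 are optimal.
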